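\documentclass[12pt]{amsart}
\usepackage{amssymb,amstext,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bff}{\mathbb{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\Proof}{\noindent{\it Proof.}\ \ }
\newcommand{\QED}{\ \ $\Box$\medskip}

\title{Isotropic vectors and deformations of real hyper-elliptically
polarized K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Nikulin determined which real polarized K3 surfaces can be deformed to
real hyper-elliptically polarized ones. We give a short proof of his
theorem.

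In degree at least $6$, the question is whether the anti-invariant
homology lattice has an isotropic vector of degree $1$ or $2$. As soon as
this lattice contains an isotropic plane, the degrees of its isotropic
vectors form an ideal of $\bz$, and a calculation modulo $4$ gives the
answer. We need neither the enumeration of connected components of moduli
nor the classification of real K3 surfaces with a non-symplectic involution.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{Nikulin79}, Nikulin showed that the connected component of moduli
of a real polarized K3 surface $(X,P')$ is determined by the lattice
$L=H_2(X(\bc),\bz)$, the action $\varphi$ of complex conjugation on $L$,
and the class $P'\in L$. Nikulin and Saito \cite{NikulinSaito05} studied the
following question: {\it which of these components contain a
hyper-elliptically polarized surface?} They answered it at the level of
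genus invariants. The full answer was found by Nikulin \cite{Nikulin05},
and it was supplemented in \cite{NikulinSaito07} by a study of double
coverings of $\bff_2$.

Write $P'=kP$ with $P$ primitive, and let $n=P^2$ be the primitive degree.
Let $T_g$ be the closed orientable surface of genus $g$. The terms
{\it standard} and {\it different from standard only over $2$} are
explained in Sect. \ref{sec19}, and the geometric terms in
Sect. \ref{secdeform}.

\begin{theorem}[{\cite[Theorem 1]{Nikulin05}}]\label{main}
A real polarized K3 surface $(X,P')$ deforms to a real hyper-elliptically
polarized K3 surface if and only if it deforms to a general real K3 double
rational scroll. This happens in exactly the following cases.

(i) $n=2$ or $n=4$.

(ii) $n\ge 6$; $X(\br)$ is none of $T_1\amalg(T_0)^9$, $(T_0)^9$,
$(T_0)^{10}$; and if $X(\br)$ is a union of spheres, then
$X(\br)\not\sim P \bmod 2$.

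(iii) $n\ge 6$; $X(\br)=T_1\amalg(T_0)^9$; and $(X,P')$ is standard when
$n\equiv 0,2 \bmod 8$, and different from standard only over $2$ when
$n\equiv 4,6\bmod 8$.

(iv) $n\ge 6$; $X(\br)=(T_0)^9$; $X(\br)\not\sim P\bmod 2$; and $(X,P')$
is standard.
\end{theorem}

In the 2005 text of \cite{Nikulin05}, the type in (ii) and (iii) is printed
as $T_1\amalg(T_0)^8$. This is a misprint. The type is identified there
with the invariants $(r,a)=(19,1)$, which give $T_1\amalg(T_0)^9$; see
\eqref{topology} below and Theorem 4 of that paper.

The proof in \cite{Nikulin05} compares two classifications. The first is
that of all connected components of moduli. It rests on the list of genus
invariants in \cite{Nikulin79} and on the results of Miranda--Morrison
\cite{MM} and James \cite{James96}. The second is the classification in
\cite{NikulinSaito05} of real double coverings of $\bp^2$, $\bff_0$,
$\bff_1$, $\bff_4$, together with the genus invariants of their
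deformations.

We use neither classification, and we do not reprove them. Instead we work
inside the given lattice $M=\{x\in L\mid \varphi x=-x\}$ and test the
condition
\begin{equation}\tag{H}\label{H}
\text{there is $C\in M$ with $C^2=0$ and $C\cdot P\in\{1,2\}$.}
\end{equation}
The main point is Lemma \ref{ideal}: if $M$ contains an isotropic plane,
then the numbers $C\cdot P$, for $C\in M$ isotropic, form an ideal. This
follows from the Chinese Remainder Theorem. It treats all topological types
in (ii) at once (Sect. \ref{sec18}). In cases (iii) and (iv), $M$ has
rank $3$ and \eqref{H} is close to a restatement of the definition of a
standard surface (Sect. \ref{sec19}). Quartics are considered in
Sect. \ref{secquartic}. In Sect. \ref{secdeform} we pass from lattices to
surfaces and finish the proof.

Several ideas are borrowed. The link between hyper-elliptic systems and
elliptic curves of degree $2$ is due to Saint-Donat \cite{SaintDonat74},
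and it is also the starting point of \cite[Sect. 3]{Nikulin05}. The vectors
called $Q$ below occur in the examples computed there. The use of the
ellipsoid for quartics comes from \cite{NikulinSaito05}. The model of two
hyperbolic planes by $2\times2$ matrices is familiar from the proof of
Eichler's criterion \cite{Eichler52}, \cite{GHS09}. That criterion would
decide \eqref{H} when $M$ contains two unimodular hyperbolic planes, and
Wall's theorem \cite{Wall62} would do so when $M$ is twice a unimodular
lattice of rank at least $4$. Lemma \ref{ideal} needs the two planes only
over $\bq$, so no division into such cases arises.

\section{Isotropic vectors of integral polarized K3 involutions}

\subsection{Known results about real K3 involutions}\label{known}
We write $[x,y,\dots]$ for the lattice spanned by the listed vectors,
$K^*$ for the dual of a lattice $K$, and $K(m)$ for $K$ with its form
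multiplied by $m$. As usual, $U$ is the unimodular even hyperbolic plane,
and $E_8$ is negative definite.

The lattice $L$ is even and unimodular of signature $(3,19)$. The invariant
lattice $L^\varphi$ has signature $(1,r-1)$, the anti-invariant lattice
$M=L_\varphi$ has signature $(2,20-r)$, and $P\in M$. Since $L$ is
unimodular, it projects onto $M^*$. Hence
\begin{equation}\label{twoel}
2M^*=(1-\varphi)L\subset M,\qquad
M^*/M\cong (L^\varphi)^*/L^\varphi\cong(\bz/2\bz)^a .
\end{equation}
Here $a\le\min\{r,22-r\}$ and $a\equiv r\bmod 2$. If $r\ge19$, then $(r,a)$
is $(19,1)$, $(19,3)$ or $(20,2)$. Since $P$ is primitive,
$P\cdot 2M^*=2\bz$. So $P\cdot M$ is $\bz$ or $2\bz$, and one writes
$\delta_P=1$ or $\delta_P=0$ accordingly.

We use the following facts on the real part (see \cite{Kharlamov76} and
\cite[Sect. 3.10]{Nikulin79}). Apart from two cases with $r=10$, in which
$X(\br)$ is empty or consists of two tori,
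\begin{equation}\label{topology}
X(\br)=T_g\amalg(T_0)^l,\qquad g=(22-r-a)/2,\quad l=(r-a)/2 .
\end{equation}
Moreover, $X(\br)\sim P\bmod 2$ in $L$ if and only if
$y\cdot\varphi y\equiv y\cdot P\bmod 2$ for all $y\in L$. Thus $X(\br)$ is
a (non-empty) union of spheres exactly when $a=22-r$, that is, when
$M=2M^*$. The three cases with $r\ge 19$ give $T_1\amalg(T_0)^9$, $(T_0)^9$
and $(T_0)^{10}$, in this order.

We call $P$ {\it exceptional} if
\begin{equation}\label{exc}
x^2\equiv x\cdot P \bmod 4\quad\text{for all } x\in M .
\end{equation}
Clearly, \eqref{H} fails for exceptional $P$.

\begin{lemma}\label{exctop}
$P$ is exceptional if and only if $X(\br)$ is a union of spheres and
$X(\br)\sim P\bmod 2$.
\end{lemma}

\Proof If \eqref{exc} holds, then $x^2\bmod 4$ is additive in $x$. So all
products in $M$ are even, and $M=2M^*$. When $M=2M^*$, the elements of $M$
are the vectors $x=y-\varphi y$, $y\in L$. Then \eqref{exc} reads
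$2y^2-2y\cdot\varphi y\equiv 2y\cdot P\bmod 4$, that is,
$y\cdot\varphi y\equiv y\cdot P\bmod 2$. \QED

Finally, an even indefinite lattice with discriminant group $(\bz/2\bz)^a$
and signature $(t_+,t_-)$, where $t_+-t_-\not\equiv0\bmod4$, is determined
by $t_+$, $t_-$ and $a$ \cite[Theorem 3.6.2]{Nikulin79}. We need this only
to name a few lattices in Sects. \ref{sec19} and \ref{secquartic}.

\subsection{The ideal of degrees}

\begin{lemma}\label{matrices}
Let $\Lambda\subset\Mat_2(\bz)$ be a subgroup of finite index. If
$t_1,t_2\ne0$ are traces of singular matrices from $\Lambda$, then so is
$\gcd(t_1,t_2)$.
\end{lemma}

\Proof A singular integral matrix can be written as $uv^\top$, where
$u,v\in\bz^2$ and $u$ is primitive. Let $A_i=u_iv_i^\top\in\Lambda$ have
trace $t_i$. Take a positive multiple $\ell$ of $t_1t_2$ with
$\ell\Mat_2(\bz)\subset\Lambda$. Write $\ell=\ell_1\ell_2$, where $\ell_1$
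collects the primes $p$ with $\ord_pt_1\le\ord_pt_2$ and $\ell_2$ collects
the others.

Choose $u\equiv u_i$ and $v\equiv v_i \bmod \ell_i$ for $i=1,2$, and put
$Z=uv^\top$. Then $Z\equiv A_i\bmod\ell_i$. Hence both $\ell_2Z$ and
$\ell_1Z$ lie in $\Lambda$, and so $Z\in\Lambda$. Also
$$
\gcd(\tr Z,\ell)=\gcd(t_1,\ell_1)\gcd(t_2,\ell_2)=\gcd(t_1,t_2).
$$
Now rewrite $Z=uv^\top$ with $u$ primitive. For $j\in\bz$ and $w\in\bz^2$,
the matrix $u(jv+\ell w)^\top$ is singular, lies in $\Lambda$, and has trace
$j\tr Z+\ell\,u^\top w$. Since $u^\top w$ takes all integer values, one of
these traces is $\gcd(\tr Z,\ell)$. \QED

\begin{lemma}\label{ideal}
Let $M$ be any non-degenerate lattice containing a totally isotropic
sublattice of rank $2$, and let $P\in M$, $P^2\neq0$. Then
$$
J=\{C\cdot P\mid C\in M,\ C^2=0\}
$$
is an ideal of $\bz$.
\end{lemma}

\Proof The set $J$ is closed under multiplication by integers. So it is
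enough to show that it contains the greatest common divisor of any two of
its non-zero elements $C_1\cdot P$ and $C_2\cdot P$. If $C_1\cdot C_2=0$,
this is clear, because all combinations of $C_1$ and $C_2$ are isotropic.

Otherwise $C_1$ and $C_2$ span a hyperbolic plane $H\subset M\otimes\bq$.
By Witt's theorem $H^\perp$ is isotropic. Hence the component of $P$ in
$H^\perp$ lies in a hyperbolic plane $H'\subset H^\perp$. The space
$V=H\oplus H'$ contains $C_1$, $C_2$ and $P$. Identify it with
$\Mat_2(\bq)$ so that $x^2=2\det x$. Then $x\cdot P=\tr(x\adj P)$, and the
adjugate matrix $\adj P$ is invertible because $P^2\ne0$. For a suitable
integer $c>0$, the map $x\mapsto c\,x\adj P$ takes $M\cap V$ onto a
subgroup of finite index in $\Mat_2(\bz)$. Under this map isotropic vectors
correspond to singular matrices, and $c\,(x\cdot P)$ to the trace. Apply
Lemma \ref{matrices}. \QED

\subsection{The case $r\le18$}\label{sec18}
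We return to $M=L_\varphi$.

\begin{lemma}\label{plane}
If $r\le18$, then $M$ has a totally isotropic sublattice of rank $2$.
\end{lemma}

\Proof Put $K=M$ if $r$ is even, and $K=M\oplus\langle2\rangle$ if $r$ is
odd. Then $K^*/K\cong(\bz/2\bz)^{2b}$ for some $b$. The map $x\mapsto x^2$
is a homomorphism $K^*/K\to\frac12\bz/\bz$. If $b>0$, its kernel contains
some $x\ne0$, and $K+\bz x$ is an integral lattice with discriminant group
$(\bz/2\bz)^{2b-2}$. Repeating this, we embed $K$ with finite index in an
indefinite unimodular lattice. Over $\bq$, such a lattice is a sum of forms
$\langle\pm1\rangle$ \cite[Ch. V]{Serre73}.

For even $r$, the signature of $K=M$ is $(2,20-r)$ with $20-r\ge2$, and we
are done. For odd $r$, the signature is $(3,20-r)$ with $20-r\ge3$. Then
$K\otimes\bq$ has a totally isotropic subspace of dimension $3$, and we
intersect it with the hyperplane $M\otimes\bq$. \QED

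\begin{theorem}\label{th18}
If $r\le18$, then \eqref{H} holds if and only if $P$ is not exceptional.
\end{theorem}

\Proof By Lemmas \ref{ideal} and \ref{plane}, $J$ is an ideal. We first
show that
\begin{equation}\label{four}
x\in M,\quad 4\mid x^2\quad\Longrightarrow\quad x\cdot P\in J .
\end{equation}
Let $e_1,e_2$ be a basis of a primitive totally isotropic sublattice. Take
$f_1,f_2\in2M^*$ with $e_i\cdot f_j=2\delta_{ij}$. Since $f_1\cdot f_2$ is
even, one of $f_1$, $f_2$, $f_1+f_2$ has square divisible by $4$. So we
have $e\in M$ and $f\in2M^*$ with
$$
e^2=0,\qquad e\cdot f=2,\qquad 4\mid f^2 .
$$
Suppose that $z\in M$, $4\mid z^2$ and $z\cdot e\in\{1,2\}$. Then
$z-\frac{z^2}{2(z\cdot e)}\,e$ is an isotropic vector of $M$. As
$e\cdot P\in J$, it follows that $z\cdot P\in J$. This applies to $z=f$,
and to $z=x+jf$ for a suitable integer $j$. Subtracting, we get
\eqref{four}.

Now assume that \eqref{H} fails, so that $2\notin J$. Take $y\in2M^*$ with
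$y\cdot P=2$. Applying \eqref{four} to $2y$, we see that $J=4\bz$. So
\eqref{four} gives the congruence \eqref{exc} for all $x$ with $4\mid x^2$.
In particular $y^2\equiv2\bmod4$. If $x^2\equiv2\bmod4$, then
$4\mid(x+y)^2$, so $4\mid(x+y)\cdot P$ and $x\cdot P\equiv2\bmod4$. Thus
$P$ is exceptional. The converse was noted after \eqref{exc}. \QED

\subsection{The case $r=19$}\label{sec19}
Let $N$ be the orthogonal complement of $P$ in $M$. It has signature
$(1,1)$. If $P\cdot M=c\bz$, then $\bz P\oplus N$ has index $n/c$ in $M$,
and therefore
\begin{equation}\label{det}
|\det N|=2^an/c^2 .
\end{equation}
If $a=3$, then $M(1/2)$ is unimodular and $\delta_P=0$. If $a=1$, then
$M\cong U\oplus\langle2\rangle$ and
$L^\varphi=U\oplus 2E_8\oplus\bz g$ with $g^2=-2$. In this case
$\delta_P=0$ means that the two coordinates of $P$ in $U$ are even and the
third one is odd, which forces $n\equiv2\bmod8$.

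Standard surfaces are defined in \cite{Nikulin05}, after Theorems 5--7, by
prescribing the lattice $N$ and its gluing with the orthogonal complement.
We write these definitions in terms of glue vectors. Let $n_0$ be the odd
part of $n$. Each definition asks for orthogonal vectors $h,Q\in N$ with
$h^2=2$ and $Q^2=-n$ that have the following properties.

\smallskip
(S1) For $a=1$, $\delta_P=1$. {\it Standard}: $N=[h,Q]$, and
$(P+Q)/n$ and $(g+h)/2$ lie in $L$. {\it Different from standard only
over $2$}: $N=[h,Q]$ and $(P+Q)/n_0\in L$. As in \cite{Nikulin05}, the
second class includes the first.

(S2) For $a=1$, $\delta_P=0$. {\it Standard}: $N=[h,(h+Q)/2]$ and
$2(P+Q)/n\in L$.

(S3) For $a=3$, $X(\br)\not\sim P\bmod2$. {\it Standard}: $N=[h,Q]$ and
$2(P+Q)/n\in L$.

\smallskip
The formulas
\begin{equation}\label{CQ}
C=\frac dn\,(P+Q),\qquad Q=\frac nd\,C-P
\end{equation}
match vectors $Q\perp P$ of square $-n$ with isotropic vectors $C$ such
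that $C\cdot P=d$. Hence {\it every standard surface satisfies} \eqref{H}.

\begin{lemma}\label{half}
If $n\equiv4\bmod8$ and $N=[h,Q]$ with $h,Q$ as above, then
$(P+Q)/2\in M$.
\end{lemma}

\Proof Since $n/2$ is even, there is $x\in M$ with $x\cdot P=n/2$. Then
$2x-P=\alpha h+\beta Q$ with $\alpha,\beta\in\bz$. The number
$4x^2=n+2\alpha^2-n\beta^2$ is divisible by $8$. So $\alpha$ is even and
$\beta$ is odd, and $P+Q\in2M$. \QED

Suppose that $a=1$, $n\equiv4,6\bmod8$, and the surface is different from
standard only over $2$. Then $2(P+Q)/n\in M$. For $n\equiv6\bmod 8$ this is
the definition. For $n\equiv4\bmod 8$ we have $n/2=2n_0$, and we combine the
definition with Lemma \ref{half}. So \eqref{H} holds here too.

Conversely, assume \eqref{H}. We may take $C$ primitive. Put $d=C\cdot P$
and define $Q$ by \eqref{CQ}.

\subsubsection{The case $a=3$.} Here $d=2$, and $X(\br)\not\sim P\bmod 2$
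by Lemma \ref{exctop}. The lattice $[P,C](1/2)$ is unimodular, so it splits
off $M(1/2)$. Thus $M=[P,C]\oplus\bz h$ with $h^2=2$. Then $N=[h,Q]$, and
(S3) holds.

\subsubsection{The case $a=1$, $d=1$.} Here $\delta_P=1$ and $[P,C]$ is
unimodular. Again $M=[P,C]\oplus\bz h$ with $h^2=2$, and $N=[h,Q]$. The
groups in \eqref{twoel} are generated by $h/2$ and $g/2$, so
$(g+h)/2\in L$. The surface is standard by (S1).

\subsubsection{The case $a=1$, $d=2$.} The vectors of $M^*\setminus M$ have
non-integral squares, so $C/2\notin M^*$ and $C\cdot M=\bz$. Hence
$M=[C,F]\oplus\bz h_0$ with $F^2=0$, $C\cdot F=1$, $h_0^2=2$. Write
$$
P=xC+2F+zh_0,\qquad n=4x+2z^2,\qquad h=h_0-zC .
$$
Then $h^2=2$, and $h$ is orthogonal to $P$ and $C$. So $[h,Q]$ is a
sublattice of $N$ of determinant $-2n$.

If $x$ is odd, then $\delta_P=1$ and $n\equiv4,6\bmod8$. By \eqref{det},
$N=[h,Q]$. Since $(P+Q)/n_0$ is a multiple of $C$, the surface is different
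from standard only over $2$.

If $x$ is even, then $\delta_P=0$, $z$ is odd, and $n\equiv2\bmod8$. We have
$$
h+Q=(x+z^2-z)C-2F+(1-z)h_0\in2M .
$$
By \eqref{det}, $N=[h,(h+Q)/2]$, and the surface is standard by (S2).

\medskip
We have proved the following.

\begin{theorem}\label{th19}
If $(r,a)=(19,3)$, then \eqref{H} holds if and only if
$X(\br)\not\sim P\bmod2$ and the surface is standard. If $(r,a)=(19,1)$,
then \eqref{H} holds if and only if the surface is standard (for
$n\equiv0,2\bmod8$) or different from standard only over $2$ (for
$n\equiv4,6\bmod8$).
\end{theorem}

\subsection{The case $n=4$}\label{secquartic}
For quartics there is a second useful condition, which corresponds to
double coverings of an ellipsoid:
\begin{equation}\tag{E}\label{E}
\text{$n=4$, and there is $C\in L$ with $C^2=0$ and $C-\varphi C=P$.}
\end{equation}
Such a vector has $C\cdot P=P^2/2=2$.

\begin{theorem}\label{th4}
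If $n=4$, then \eqref{H} or \eqref{E} holds.
\end{theorem}

\Proof If $r=19$, then $\det N=-8$ by \eqref{det}, for both values of $a$.
Binary quadratic forms of discriminant $8$ form a single class, that of
$x^2-2y^2$. So $N=[h,Q]$, and $C=(P+Q)/2$ satisfies \eqref{H} by
Lemma \ref{half}. If $r=20$, then $M(1/2)$ is the Euclidean lattice $\bz^2$
and $P=(\pm1,\pm1)$ is exceptional. In view of Theorem \ref{th18}, it
remains to treat exceptional $P$.

Such a $P$ is a characteristic vector of square $2$ in the unimodular
lattice $M(1/2)$. The square of a characteristic vector is congruent to the
signature modulo $8$ \cite[Ch. V]{Serre73}, so $r\equiv4\bmod8$. Since
$22-r=a\le r$, we get $(r,a)=(12,10)$ or $(20,2)$. Accordingly,
$$
L^\varphi\cong U\oplus\langle-2\rangle^{10}\quad\text{or}\quad
L^\varphi\cong U\oplus2E_8\oplus\langle-2\rangle^2 .
$$
So $L=U\oplus U^\perp$, with $\varphi$ trivial on $U$. Since
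$P\in M=(1-\varphi)L$, we have $P=y-\varphi y$ for some $y\in U^\perp$.
Take $u\in U$ with $u^2=-y^2$. Then $C=y+u$ satisfies \eqref{E}. \QED

\section{Application to hyper-elliptic deformations}\label{secdeform}

We use the definitions of \cite[Sect. 3]{Nikulin05}. Let $P$ be a primitive
ample class on a real K3 surface $X_0$, with $\varphi P=-P$. The pair
$(X_0,mP)$ is {\it hyper-elliptically polarized} if $|mP|$ has no fixed
components and does not embed $X_0$. It is a {\it general real K3 double
rational scroll} if, in addition, the image of $X_0$ is $\bp^2$, $\bff_0$,
$\bff_1$ or $\bff_4$. A surface $(X,P')$ {\it deforms} to $(X_0,mP)$ if the
two surfaces, polarized by the same large multiple of their primitive
classes, lie in one connected component of moduli.

Three known results are needed.

\smallskip
(A) Two real polarized K3 surfaces lie in one connected component of moduli
if and only if their triples $(L,\varphi,P')$ are isomorphic
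\cite[Theorem 3.10.1]{Nikulin79}.

(B) Let $\omega\in L\otimes\bc$ and $P\in L$ satisfy $\omega^2=0$,
$\omega\cdot\overline\omega>0$, $\omega\cdot P=0$ and $P^2>0$. If no vector
of $L$ of square $-2$ is orthogonal to both, then there is a marked K3
surface with period $\bc\omega$ and ample class $P$ \cite{Kulikov77}. An
isometry between the homology lattices of two K3 surfaces which respects
the periods and takes an ample class to an ample class is induced by a
unique isomorphism \cite{PS71}.

(C) Let $D$ be an ample class on a K3 surface. If $|D|$ has a fixed
component, then $D\cdot E=1$ for some elliptic curve $E$. Otherwise $|D|$
has no base points. In that case it fails to be an embedding exactly when
$D^2=2$, or $D=2B$ with $B^2=2$, or $D\cdot E=2$ for some elliptic curve
$E$. It then defines a double covering of a surface of minimal degree,
that is, of $\bp^2$, a scroll $\bff_j$, or a cone over a rational normal
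curve. Also, a non-zero linear system of square $0$ without fixed
components is a multiple of an elliptic pencil. All this is in
\cite{SaintDonat74}.

\begin{theorem}\label{criterion}
(a) If $n\ge6$ and $(X,P')$ deforms to a real hyper-elliptically polarized
K3 surface, then \eqref{H} holds.

(b) If $n\ge4$ and \eqref{H} or \eqref{E} holds, then $(X,P')$ deforms to a
general real K3 double rational scroll.
\end{theorem}

\Proof (a) By (A), we may assume that $(X,mP)$ is itself
hyper-elliptically polarized. By (C), it has an elliptic curve $E$ with
$E\cdot P\in\{1,2\}$. The conjugate curve has class $E'=-\varphi E$ and the
same degree. Suppose that $E'\ne E$. The class $E-E'$ is orthogonal to the
ample class $P$, so its square is negative and is not $-2$. Hence
$E\cdot E'\ge2$, and the Hodge index theorem gives
$$
4n\le n\,(E+E')^2\le\bigl((E+E')\cdot P\bigr)^2\le16 .
$$
This contradicts $n\ge6$. So $E\in M$, and \eqref{H} holds.

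(b) Let $S$ be the primitive closure of $[P,C]$ in $L$. It is a
$\varphi$-invariant lattice of signature $(1,1)$. We claim that no
$\delta\in S$ of square $-2$ is orthogonal to $P$. Such a vector would be
$\lambda Q$, with $Q$ as in \eqref{CQ} and $d=C\cdot P$. Then
$\lambda^2n=2$ and $\lambda d=-\delta\cdot C\in\bz$. As $n\ge4$, this
forces $\lambda=\pm1/2$ and $n=8$. But then $P=(8/d)C-Q\in2L$, although $P$
is primitive.

Each eigenspace $V_\pm$ of $\varphi$ on $S^\perp\otimes\br$ has one
positive square. Choose $\omega_\pm\in V_\pm$ with
$\omega_+^2=\omega_-^2>0$, and with $\omega_\pm$ not orthogonal to any
non-zero rational vector of $V_\pm$. For $\omega=\omega_++i\omega_-$ we have
$\omega^\perp\cap L=S$ and $\varphi\omega=\overline\omega$. By (B), there
is a K3 surface $X_0$ with period $\bc\omega$, Picard lattice $S$ and ample
class $P$. The complex conjugate surface has period $\bc\overline\omega$
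and ample class $-P$. So, by (B) again, $\varphi$ is induced by an
anti-holomorphic involution of $X_0$. By (A), it remains to show that some
$(X_0,mP)$ is a general double rational scroll.

By Riemann--Roch, $\dim|C|\ge1$. The moving part $C_0$ of $|C|$ has
$0<C_0\cdot P\le2$, and $0\le nC_0^2\le4$ by the Hodge index theorem. Since
$C_0^2$ is even and $n\ge 4$, we get $C_0^2=0$. So $X_0$ has elliptic
curves of degree at most $2$. Let $E$ be one of least degree, and put
$m=2/(E\cdot P)$. Then $mP\cdot E=2$, and $mP$ has degree $1$ on no
elliptic curve. By (C), $(X_0,mP)$ is hyper-elliptically polarized.

Its image $Y$ is normal and rational, and the double covering $X_0\to Y$ is
finite. Hence $Y$ is the quotient of $X_0$ by a non-symplectic involution.
So $Y$ is non-singular, and so is the branch curve $A\in|-2K_Y|$. Suppose
that $Y=\bff_j$ with $j\ge2$, and let $s$ be the negative section. Then
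$A\cdot s=4-2j$. Either $s$ is a component of $A$, so that $A\cdot s=-j$
and $j=4$, or $j=2$ and $s$ is disjoint from $A$. In the latter case the
preimage of $s$ consists of two disjoint curves of square $-2$, which is
impossible in the hyperbolic lattice $S$ of rank $2$. So $Y$ is on the
required list. \QED

We can now put the results together.

\medskip
\noindent{\it Proof of Theorem \ref{main}.}\ \ Let $n=2$. An elliptic curve
$E$ with $E\cdot P=1$ would give a class $P-2E$ of square $-2$ orthogonal to
the ample class $P$. So there is no such curve, and by (C), $X$ itself is a
double covering of $\bp^2$. For $n=4$, apply Theorems \ref{th4} and
\ref{criterion}(b). This gives (i).

Let $n\ge6$. By Theorem \ref{criterion}, each of the two deformation
properties is equivalent to \eqref{H}. For $r\le18$, condition \eqref{H}
amounts to (ii), by Theorem \ref{th18} and Lemma \ref{exctop}. For $r=19$,
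it amounts to (iii) or (iv), by Theorem \ref{th19}. For $r=20$, the lattice
$M$ is positive definite, and \eqref{H} never holds. \QED

\end{document}
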